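\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\Ft}{\tilde{F}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A reflection proof of the Andrews-Bressoud identities]
{A reflection proof of the Andrews-Bressoud identities and their ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Andrews-Bressoud partition identities for
even moduli, in the strong form due to Kanade, Lepowsky, Russell and
Sills, which covers every ``shelf'' and every ``ghost series.''  The
series on each shelf are written as sums over all the integers, with a
weight that changes sign under a reflection of the index.  This one
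symmetry gives the recursion between shelves, its boundary conditions
and the closed forms, and it replaces the series manipulations on which
the earlier recursive proofs rest.  The only result we quote is Jacobi's
triple product identity.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities match partitions obeying a difference
condition with partitions obeying a congruence condition modulo $5$.
B.~Gordon \cite{G} found analogues for every odd modulus, G.~E.~Andrews
\cite{A2}, \cite{A3} treated moduli congruent to $2$ modulo $4$, and
D.~M.~Bressoud \cite{Br} treated all even moduli.  The resulting
Andrews-Bressoud identities say that, for $k\ge2$ and $1\le a\le k$,
\begin{equation}\label{product}
\prod_{m\ge1}\frac{(1-q^{2km})(1-q^{2km-a})(1-q^{2km-2k+a})}{1-q^m}
\end{equation}
is the generating function for the partitions
$\pi_1\ge\pi_2\ge\cdots$ in which
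\begin{enumerate}
\item $\pi_t-\pi_{t+k-1}\ge2$,
\item fewer than $a$ parts equal $1$,
\item $\pi_t-\pi_{t+k-2}\le1$ only if
$\pi_t+\cdots+\pi_{t+k-2}\equiv a-1\pmod2$.
\end{enumerate}

Bressoud's proof follows the method of \cite{RR} and \cite{A1}.  It
matches a recursion for these partitions with the functional equations
of the two-variable series $J$ of \cite[Chapter 7]{A3}, taken with halved
indices and squared arguments.  S.~Corteel, J.~Lovejoy and O.~Mallet
\cite{CoLoMa} work with a related series $\tilde J$.
K.~Kur\c{s}ung\"oz \cite{K1}, \cite{K2} constructs such series by
solving for undetermined coefficients, and also treats the opposite
parity in (3).  A different route passes through multisums, and needs
both a bijection and an analytic summation; see \cite{DJK1}.

S.~Kanade, J.~Lepowsky, M.~C.~Russell and A.~V.~Sills \cite{KLRS} gave a
``motivated proof,'' in the tradition of Andrews-Baxter \cite{AB} and
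Lepowsky-Zhu \cite{LZ}.  From the products \eqref{product} they build
successive \emph{shelves} of \emph{official series} and \emph{ghost
series}.  They obtain a closed form and a partition interpretation for
each of these series, and deduce the identities above as the case of the
zeroth shelf.  We shall prove all of these statements.

The recursive proofs have a common plan: find a recursion for the
partitions, show that an explicit series satisfies it, appeal to
uniqueness, and apply the triple product identity.  The difficulty lies
in the second step.  The series runs over $n\ge0$ and its summand is a
difference of two terms.  In the usual verification these terms are
pulled apart and regrouped, the index is shifted in one group, and the
groups are simplified and recombined.  In \cite{KLRS} this is done
inside an induction on the shelf, together with further computations for
the ghosts.  The shortcut sketched in \cite[Remark 7.6]{KLRS} bypasses
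the later matrix analysis of that paper, but still depends on this step.

We keep the plan and do away with that computation.  Up to a factor
independent of $n$ and $a$, our series is
\[
\sum_{n\in\Z}(-1)^nq^{kn(n+N)}\,[n+1][n+2]\cdots[n+N-1]\;q^{-an},
\qquad [m]=q^{-m}-q^{m}.
\]
The coefficient of $q^{-an}$ displayed here changes sign under
$n\mapsto-n-N$.  After this substitution, subtracting the series for
$a-1$ from the series for $a+1$ simply appends the next bracket $[n+N]$,
and that is the whole recursion.  No sum is regrouped, no second
variable is used, and the ghosts do not enter.  The same symmetry
supplies the boundary conditions and the closed forms.

Several ingredients are borrowed.  The recursion \eqref{rec} and the
partition argument behind it are Bressoud's, and we use the latter in
the two-step form \eqref{ghost1}--\eqref{ghost2} of \cite{KLRS}.  The
uniqueness argument is the one described in \cite[Remark 7.6]{KLRS}.  Our
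series is equal to a specialization of $\tilde J$.  Passing between
one-sided and two-sided sums is the customary last step of these proofs,
and two-sided sums with a parameter $q^m$ underlie the ``$m$-versions''
of Rogers-Ramanujan-type identities in \cite{GIS}, \cite{J} and
\cite{DJK2}.  Our contribution is to work with the two-sided sum on
every shelf from the start, so that the recursion becomes a consequence
of its symmetry.  We have not seen this done elsewhere.

In Section \ref{sec:setting} we define the shelves and state the
theorem.  Section \ref{sec:reflection} contains the reflection, Section
\ref{sec:EH} deduces the ``Empirical Hypothesis,'' and Section
\ref{sec:comb} completes the proof.  The last two sections, which the
proof does not use, recover the matrix form of the theorem and the
refinement by number of parts.  All series are formal, and references to
numbered statements of \cite{KLRS} are to its arXiv version.

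\section{The setting}\label{sec:setting}

Fix $k\ge2$, and write $(z)_n=\prod_{0\le s<n}(1-zq^s)$ for
$0\le n\le\infty$.  We work in the field $\mathbb{Q}((q))$.  A
congruence modulo $q^N$ means that the difference of the two sides lies
in $q^N\mathbb{Q}[[q]]$.  The triple product identity
\cite[Theorem 2.8]{A3} reads
\begin{equation}\label{jtp}
\sum_{n\in\Z}(-1)^nz^nq^{n^2}
=\prod_{m\ge1}(1-q^{2m})(1-zq^{2m-1})(1-z^{-1}q^{2m-1}).
\end{equation}

In \cite{KLRS} the series on shelf $j\ge0$ are called $B_r$ and $\Bt_r$,
where $r=(k-1)j+i$.  We index them instead by $N=j+1$ and $a=k-i+1$, so
that
\begin{equation}\label{r}
r=r(N,a)=(k-1)N+2-a.
\end{equation}
Thus for $N\ge1$ there are official series $B_{N,a}$ $(1\le a\le k)$ and
ghosts $\Bt_{N,a}$ $(1\le a\le k-1)$.  Put $B_{N,0}=\Bt_{N,0}=0$.  In
this notation the definition in \cite[Section 2]{KLRS} is as follows:
$B_{1,a}$ is the product \eqref{product}, and
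\begin{align}
B_{N,a+1}-\Bt_{N,a}&=q^{aN}B_{N+1,k-a}
&&(0\le a\le k-1),\label{ghost1}\\
\Bt_{N,a}-B_{N,a-1}&=q^{(a-1)N}B_{N+1,k-a}
&&(1\le a\le k-1).\label{ghost2}
\end{align}
The case $a=0$ of \eqref{ghost1} is the overlap of consecutive shelves.
Eliminating $B_{N+1,k-a}$ gives
\begin{equation}\label{average}
\Bt_{N,a}=\frac{B_{N,a+1}+q^NB_{N,a-1}}{1+q^N}\qquad(1\le a\le k-1).
\end{equation}
So the official series on a shelf determine its ghosts and then, by
\eqref{ghost1}, the next shelf.  Eliminating the ghosts instead shows
that the official series of any solution of
\eqref{ghost1}--\eqref{ghost2} satisfy
\begin{equation}\label{rec}
\begin{gathered}
X_{N,0}=0,\qquad X_{N,1}=X_{N+1,k},\\
X_{N,a+1}=X_{N,a-1}+\bigl(q^{(a-1)N}+q^{aN}\bigr)X_{N+1,k-a}
\qquad(1\le a\le k-1).
\end{gathered}
\end{equation}

The following statement combines Theorems 4.1, 7.2, 7.3 and 7.4 of
\cite{KLRS}.

\begin{thm}\label{thm:main}
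Let $N\ge1$, $1\le a\le k$ and $r=r(N,a)$.  Then $B_{N,a}$ is the
generating function for the partitions $\pi_1\ge\pi_2\ge\cdots$ such
that
\begin{enumerate}
\item $\pi_t-\pi_{t+k-1}\ge2$,
\item every part is at least $N$,
\item fewer than $a$ parts equal $N$,
\item $\pi_t-\pi_{t+k-2}\le1$ only if
$\pi_t+\cdots+\pi_{t+k-2}\equiv r+k\pmod2$,
\end{enumerate}
where (1) and (4) are imposed whenever the parts involved exist.  For
$a<k$, the ghost $\Bt_{N,a}$ has the same description with $r+k+1$ in
place of $r+k$.  Moreover,
\begin{equation}\label{closed}
B_{N,a}=\sum_{n\ge0}T_n,\qquad
\Bt_{N,a}=\sum_{n\ge0}\frac{q^{-n}+q^{n+N}}{1+q^N}\,T_n\quad(a<k),
\end{equation}
where
\begin{equation}\label{T}
T_n=\frac{(-1)^nq^{kn^2+(r-1)n}\bigl(1-q^{a(2n+N)}\bigr)}{(q)_\infty}
\prod_{s=1}^{N-1}\frac{1-q^{2(n+s)}}{1+q^s}.
\end{equation}
\end{thm}

Since $r(1,a)+k\equiv a-1\pmod2$, the case $N=1$ contains the
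Andrews-Bressoud identities, including the one with $a=k$.

\section{Closed-form expressions by reflection}\label{sec:reflection}

Let $[m]=q^{-m}-q^m$.  For $N\ge1$ and arbitrary integers $n$ and $a$,
define
\begin{equation}\label{def:S}
w_N(n)=\frac{(-1)^nq^{kn(n+N)}}{(q)_\infty}
\prod_{s=1}^{N-1}\frac{[n+s]}{1+q^{-s}},
\qquad
S_{N,a}=\sum_{n\in\Z}w_N(n)\,q^{-an}.
\end{equation}
The order in $q$ of the summand is at least $kn^2-O(|n|)$, so the sum
converges formally and may be reindexed freely.  Replacing $q$ by $q^k$
and $z$ by $q^{k-a}$ in \eqref{jtp} gives
\begin{equation}\label{zeroth}
S_{1,a}=B_{1,a}\qquad(1\le a\le k).
\end{equation}

The substitution $n\mapsto-n-N$ fixes $n(n+N)$, multiplies $(-1)^n$ by
$(-1)^N$, and turns $[n+s]$ into $-[n+N-s]$, which reverses the order of
the $N-1$ brackets and negates each.  Hence
\begin{equation}\label{odd}
w_N(-n-N)=-w_N(n).
\end{equation}

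\begin{prop}\label{prop:S}
The series $S_{N,a}$ satisfy \eqref{rec}.
\end{prop}

\begin{proof}
By \eqref{odd}, for every integer $a$,
\begin{equation}\label{reflect}
S_{N,a}=-\sum_{n\in\Z}w_N(n)\,q^{a(n+N)}=-q^{aN}S_{N,-a}.
\end{equation}
By definition, $[n+N]\,w_N(n)=(1+q^{-N})\,q^{-kn}w_{N+1}(n)$.  The middle
expression in \eqref{reflect} therefore gives
\begin{equation}\label{step}
S_{N,a+1}-S_{N,a-1}
=\sum_{n\in\Z}[n+N]\,w_N(n)\,q^{a(n+N)}
=q^{aN}(1+q^{-N})\,S_{N+1,k-a}.
\end{equation}
Finally, \eqref{reflect} gives $S_{N,0}=0$ and $S_{N,-1}=-q^{-N}S_{N,1}$,
so the case $a=0$ of \eqref{step} says that $S_{N,1}=S_{N+1,k}$.
\end{proof}

\begin{rem}
The weights need not be guessed.  The triple product identity provides
$w_1$, and \eqref{step} shows that the recursion itself produces
$w_{N+1}$ from $w_N$.
\end{rem}

\section{The Empirical Hypothesis}\label{sec:EH}

Since $[0]=0$, the weight $w_N(n)$ vanishes for $-N<n<0$.  Pair each
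$n\ge0$ with $-n-N$, using \eqref{odd}, and note that
$[n+s]/(1+q^{-s})=q^{-n}(1-q^{2(n+s)})/(1+q^s)$.  The result is
\begin{equation}\label{fold}
S_{N,a}=\sum_{n\ge0}w_N(n)\,q^{-an}\bigl(1-q^{a(2n+N)}\bigr)
=\sum_{n\ge0}T_n,
\end{equation}
with $T_n$ as in \eqref{T}.  Let $1\le a\le k$, so that $r\ge N$.  Then
$T_n$ is divisible by $q^N$ for $n\ge1$, while
$T_0=(1-q^{aN})/(q^N)_\infty$.  Therefore
\begin{equation}\label{EH}
S_{N,a}\equiv1\pmod{q^N}\qquad(1\le a\le k).
\end{equation}
A congruence of this kind is called an Empirical Hypothesis in \cite{AB}
and \cite{KLRS}.

\section{Combinatorial interpretations}\label{sec:comb}

For $0\le a\le k$, let $F_{N,a}$ and $\Ft_{N,a}$ be the generating
functions for the partitions satisfying (1)--(4) of Theorem
\ref{thm:main}, with the residues $r+k$ and $r+k+1$ respectively.  Both
vanish for $a=0$.

Let $m_s$ be the number of parts equal to $s$.  Parts that differ by at
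most $1$ all lie in some $\{s,s+1\}$, and the parts in this set occupy
consecutive positions.  So for a partition with all parts at least $N$,
conditions (1) and (4) with residue $\epsilon$ say that for every
$s\ge N$,
\begin{equation}\label{local}
m_s+m_{s+1}\le k-1,\quad\text{with equality only if }
sm_s+(s+1)m_{s+1}\equiv\epsilon\pmod2.
\end{equation}

\begin{prop}\label{prop:F}
The series $F_{N,a}$ and $\Ft_{N,a}$ satisfy \eqref{ghost1} and
\eqref{ghost2}.
\end{prop}

\begin{proof}
By \eqref{r}, the series $F_{N,a+1}$, $\Ft_{N,a}$, $F_{N,a-1}$ and
$F_{N+1,k-a}$ all have the same residue modulo $2$, namely
$\epsilon=(k-1)(N+1)-a$.  So the left sides of \eqref{ghost1} and
\eqref{ghost2} count the partitions satisfying (2) and \eqref{local}
that have $m_N=a$ and $m_N=a-1$, respectively.

In both cases, \eqref{local} for $s=N$ is equivalent to $m_{N+1}<k-a$.
Indeed, if $m_N=a$, the extreme value $m_{N+1}=k-1-a$ gives the sum
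$\epsilon$ and is allowed.  If $m_N=a-1$, the extreme value
$m_{N+1}=k-a$ gives the sum $\epsilon+1$ and is forbidden.  Deleting the
parts equal to $N$ is thus, in each case, a bijection onto the
partitions counted by $F_{N+1,k-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:S} and \ref{prop:F}, the differences
$D_{N,a}=S_{N,a}-F_{N,a}$ satisfy \eqref{rec}.  By induction on $a$,
each $D_{N,a}$ is then a $\Z[q]$-linear combination of
$D_{N+1,1},\dots,D_{N+1,k}$, and hence of $D_{M,1},\dots,D_{M,k}$ for
every $M>N$.  The latter are divisible by $q^M$, by \eqref{EH} and
because a nonempty partition counted by $F_{M,b}$ has size at least $M$.
So $D_{N,a}=0$, that is,
\[
F_{N,a}=S_{N,a}\qquad(0\le a\le k).
\]
With \eqref{zeroth}, this proves the Andrews-Bressoud identities
$F_{1,a}=B_{1,a}$.

The pairs $(F,\Ft)$ and $(B,\Bt)$ now have the same official series for
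$N=1$, and both satisfy \eqref{ghost1}--\eqref{ghost2}.  As noted in
Section \ref{sec:setting}, they must coincide on every shelf.  This
proves the two partition interpretations, and \eqref{fold} is the first
formula in \eqref{closed}.  For the second, \eqref{average} gives
\[
\Bt_{N,a}=\sum_{n\in\Z}\frac{q^{-n}+q^{n+N}}{1+q^N}\,w_N(n)\,q^{-an}.
\]
The fraction is unchanged by $n\mapsto-n-N$, so the terms pair off
exactly as in \eqref{fold}.
\end{proof}

\section{Matrix interpretation}\label{sec:matrix}

We return to the single index $r=(k-1)j+i$.  For $j\ge1$, solving
\eqref{rec} gives
\[
B_{(k-1)(j-1)+i}=\sum_{l=1}^k\mathcal{A}_{(j)}(i,l)\,B_{(k-1)j+l}.
\]
Here $\mathcal{A}_{(j)}(i,l)=0$ unless $l\le k-i+1$ and
$l\equiv i+k-1\pmod2$.  The remaining entries are $1$ for $l=1$ and
$q^{(l-2)j}(1+q^j)$ for $l\ge2$.  The next statement is
\cite[Theorem 6.3]{KLRS}.

\begin{cor}
Fix $J\ge0$ and $1\le i\le k$.  For $j>J$, let $h^{(j)}_l$ be the $(i,l)$
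entry of $\mathcal{A}_{(J+1)}\cdots\mathcal{A}_{(j)}$, and let
$l(j)\in\{1,2\}$ have the parity of $i+(k-1)(j-J)$.  Then
$B_{(k-1)J+i}=\lim_{j\to\infty}h^{(j)}_{l(j)}$, coefficient by
coefficient.
\end{cor}

\begin{proof}
We have $B_{(k-1)J+i}=\sum_lh^{(j)}_lB_{(k-1)j+l}$.  The polynomial
$h^{(j)}_l$ vanishes unless $l\equiv l(j)\pmod2$, and it is divisible by
$q^j$ if $l\ge3$.  By \eqref{EH}, the sum is congruent to
$h^{(j)}_{l(j)}$ modulo $q^j$.
\end{proof}

\section{The $(x,q)$-refinement}\label{sec:xq}

The proofs in \cite{Br} and \cite{CoLoMa} also keep track of the number
of parts.  Nothing was lost by omitting that variable.

\begin{cor}
Let $1\le a\le k$, and let $G_a(x)$ be the generating function $F_{1,a}$
with each part given the additional weight $x$.  Then
\[
G_a(x)=\sum_{n\ge0}(-1)^n
\frac{x^{(k-1)n}q^{kn^2+(k-a)n}\bigl(1-x^aq^{(2n+1)a}\bigr)(-xq)_n}
{(q)_n(-q)_n(xq^{n+1})_\infty}.
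\]
\end{cor}

\begin{proof}
Adding $j$ to every part shows that $G_a(q^j)=F_{j+1,a}$.  As in
\cite[Section 8]{KLRS},
\[
\frac{(-q^{j+1})_n}{(q)_n(-q)_n(q^{n+j+1})_\infty}
=\frac1{(q)_\infty}\prod_{s=1}^{j}\frac{1-q^{2(n+s)}}{1+q^s},
\]
so by \eqref{closed} the difference $H(x)\in\Z[[x,q]]$ of the two sides
vanishes at $x=q^j$ for every $j\ge1$.  If $H\ne0$ had lowest term
$x^dH_d(q)$ in $x$, we would get
$H_d\equiv q^{-dj}H(q^j)=0\pmod{q^j}$ for all $j$, a contradiction.
\end{proof}

\begin{thebibliography}{CoLoMa}

\bibitem[A1]{A1} G.~E. Andrews, An analytic proof of the
Rogers-Ramanujan-Gordon identities, \emph{Amer. J. Math.} \textbf{88}
(1966), 844--846.

\bibitem[A2]{A2} G.~E. Andrews, Some new partition theorems,
\emph{J. Combin. Theory} \textbf{2} (1967), 431--436.

\bibitem[A3]{A3} G.~E. Andrews, \emph{The Theory of Partitions},
Addison-Wesley, Reading, MA, 1976.

\bibitem[AB]{AB} G.~E. Andrews and R.~J. Baxter, A motivated proof of
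the Rogers-Ramanujan identities, \emph{Amer. Math. Monthly} \textbf{96}
(1989), 401--409.

\bibitem[Br]{Br} D.~M. Bressoud, A generalization of the
Rogers-Ramanujan identities for all moduli, \emph{J. Combin. Theory
Ser.~A} \textbf{27} (1979), 64--68.

\bibitem[CoLoMa]{CoLoMa} S. Corteel, J. Lovejoy and O. Mallet, An
extension to overpartitions of the Rogers-Ramanujan identities for even
moduli, \emph{J. Number Theory} \textbf{128} (2008), 1602--1621.

\bibitem[DJK1]{DJK1} J. Dousse, F. Jouhet and I. Konan, Combinatorial
approach to Andrews-Gordon and Bressoud type identities,
arXiv:2403.05414.

\bibitem[DJK2]{DJK2} J. Dousse, F. Jouhet and I. Konan, Bilateral Bailey
lattices and Andrews-Gordon type identities, \emph{SIGMA} \textbf{21}
(2025), 032.

\bibitem[GIS]{GIS} K. Garrett, M.~E.~H. Ismail and D. Stanton, Variants
of the Rogers-Ramanujan identities, \emph{Adv. in Appl. Math.}
\textbf{23} (1999), 274--299.

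\bibitem[G]{G} B. Gordon, A combinatorial generalization of the
Rogers-Ramanujan identities, \emph{Amer. J. Math.} \textbf{83} (1961),
393--399.

\bibitem[J]{J} F. Jouhet, Shifted versions of the Bailey and well-poised
Bailey lemmas, \emph{Ramanujan J.} \textbf{23} (2010), 315--333.

\bibitem[KLRS]{KLRS} S. Kanade, J. Lepowsky, M.~C. Russell and A.~V.
Sills, Ghost series and a motivated proof of the Andrews-Bressoud
identities, \emph{J. Combin. Theory Ser.~A} \textbf{146} (2017), 33--62;
arXiv:1411.2048.

\bibitem[K1]{K1} K. Kur\c{s}ung\"oz, Andrews style partition identities,
arXiv:1302.6702.

\bibitem[K2]{K2} K. Kur\c{s}ung\"oz, Bressoud style identities for
regular partitions and overpartitions, arXiv:1409.5221.

\bibitem[LZ]{LZ} J. Lepowsky and M. Zhu, A motivated proof of Gordon's
identities, \emph{Ramanujan J.} \textbf{29} (2012), 199--211.

\bibitem[RR]{RR} L.~J. Rogers and S. Ramanujan, Proof of certain
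identities in combinatory analysis, \emph{Proc. Cambridge Philos. Soc.}
\textbf{19} (1919), 211--216.

\end{thebibliography}

\end{document}
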